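# A short proof that biclosed sets in rank three are weakly separable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkley, Defant, Hersh, McCammond, McConville and Speyer recently proved that every biclosed set of positive roots in a rank three Coxeter group is weakly separable. We give a short elementary proof. Its two main steps are cutting a polygon along a wall and reflecting a candidate separating line in a root that lies on its wrong side. The proof covers all types and all geometric realizations directly.

## 1. The theorem

Let $V$ be a real vector space with basis $e_1,e_2,e_3$ and a symmetric bilinear form such that $\langle e_i,e_i\rangle=1$. For $i\ne j$, assume that $\langle e_i,e_j\rangle$ either equals $-\cos(\pi/m_{ij})$ for an integer $m_{ij}\ge2$, or is at most $-1$. When $\langle\alpha,\alpha\rangle=1$, put
$$s_\alpha v=v-2\langle\alpha,v\rangle\alpha .$$
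The reflections $s_{e_i}$ generate a Coxeter group $W\subset GL(V)$, and every rank three Coxeter system arises in this way. The *roots* are the elements of $\Phi=W\{e_1,e_2,e_3\}$. The roots with nonnegative coordinates form the set $\Phi^+$.

A subset of $\Phi^+$ is *closed* if it contains every root that is a nonnegative combination of two of its elements. It is *biclosed* if both it and its complement in $\Phi^+$ are closed.

A set $B\subseteq\Phi^+$ is *weakly separable* if $B$ and $\Phi^+\setminus B$ lie in opposite closed half-spaces of a linear hyperplane $H$, and the same holds recursively for $B\cap H\subseteq\Phi^+\cap H$ inside $H$, down to dimension zero.

**Theorem.** *If $B\subseteq\Phi^+$ is biclosed, then the convex cones generated by $B$ and by $\Phi^+\setminus B$ meet only in $0$, and $B$ is weakly separable.*

### Previous work

The statement is classical for finite $W$. Hohlweg and Labbé raised the general question [HL], and Barkley and Speyer stated it as a conjecture [BS2]. The affine case is in [BS1, BS2], and the universal Coxeter group is treated in [B+1].

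The full theorem is due to Barkley, Defant, Hersh, McCammond, McConville and Speyer [B+2, Theorem 1.1]. To my knowledge theirs is the only previous proof. It quotes the finite and affine cases, and it quotes independence of the realization (see [DW]). This reduces the problem to hyperbolic triangle groups of finite covolume, which are handled in three stages.

1. A Polygon Lemma bounds the number of colour changes around a polygon of roots. It is proved by constructing, orienting and routing "snake nests" in the Cayley graph.
2. An analysis of cusps and a covering argument with "party hats" transfer this bound to the boundary circle.
3. A separating line is found, with separate arguments according to the number of boundary points that have both colours.

### What is new

The proof below is new; the theorem is not. From [B+2] I keep three ideas: the statement of the Polygon Lemma (in dual form), the non-alternation of colours on the boundary, and the use of a line through the ends of a boundary arc. The arguments in all three stages are replaced.

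1. The Polygon Lemma follows from the identity $\nu(K_+)+\nu(K_-)=\nu(K)+2$, where $\nu$ counts colour changes and a wall cuts $K$ into $K_+$ and $K_-$.
2. The polygon needed is written down directly from five points of the Tits cone. This needs no cusps or coverings, and it also settles the finite and affine cases.
3. One reflection argument verifies the separating line, whether it is a secant or a tangent. It does not need the roots to accumulate on the whole circle, so no change of realization is required.

No result of [B+1], [B+2], [BS1], [BS2] or [DW] is used.

### Standard facts

The *wall* of a root $\alpha$ is $\{y\in V^*:y(\alpha)=0\}$, and its *root half-space* is $\{y:y(\alpha)\ge0\}$. A wall *cuts* a set if it meets the interior of that set. The *chambers* are the $W$-translates of the simplicial cone
$$D=\{y\in V^*:y(e_i)\ge0\text{ for }i=1,2,3\}.$$
Their union is the *Tits cone* $U$. We use only the following facts about Coxeter groups.

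- **(F1)** $\Phi=\Phi^+\sqcup-\Phi^+$, and $s_{e_i}$ permutes $\Phi^+\setminus\{e_i\}$. In particular, no wall cuts a chamber. See [Hum, §§5.4, 5.6], and [HLR, §1] and [HL, §2] for general realizations.
- **(F2)** A functional lies in $U$ if and only if it is negative on only finitely many positive roots. This follows from (F1): composing $y$ with $s_{e_i}$ changes that number by at most one, and lowers it by one if $y(e_i)<0$.
- **(F3)** A bounded subset of $V$ contains only finitely many roots [HLR, §2].
- **(F4)** Every finite biclosed set is an inversion set $\Phi^+\cap w(-\Phi^+)$ with $w\in W$ [Dy, Lemma 4.1].

## 2. Reduction to four roots

Fix a biclosed set $B$ and put
$$\Psi=(\Phi^+\setminus B)\cup(-B).$$
Call the roots in $\Psi$ *red* and those in $-\Psi$ *blue*. Every root has exactly one colour, and $\alpha$ and $-\alpha$ have opposite colours.

A *positive relation* is a nonempty linear relation whose coefficients are all positive. A positive relation among red roots amounts to an equality between a positive combination of roots in $B$ and a positive combination of roots in $\Phi^+\setminus B$. Neither side can be empty. If there were at most three terms in all, one side would be a single root and the other would have at most two, contradicting biclosedness. So every positive relation among red roots has at least four terms. In particular:

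> **(C)** A root that is a positive combination of two roots of the same colour has that colour.

**Proposition.** *There are no red roots $\alpha_1,\dots,\alpha_4$, any three of them linearly independent, such that*
$$c_1\alpha_1+c_2\alpha_2+c_3\alpha_3+c_4\alpha_4=0\qquad\text{with all }c_i>0.\tag{1}$$

*Proof of the Theorem from the Proposition.* Suppose there is a positive relation among red roots, and take one with the fewest terms. Up to a scalar, its roots satisfy no other linear relation, since subtracting a suitable multiple of another one would shorten it. As $\dim V=3$, it has at most four terms. So it has exactly four, and any three of its roots are independent. This contradicts the Proposition.

Thus $0\notin\operatorname{conv}\Psi$, which is the assertion about cones. By the separation theorem for convex sets, every nonzero subspace $H\subseteq V$ carries a nonzero functional that is nonnegative on $\Psi\cap H$. This functional is $\le0$ on $B\cap H$ and $\ge0$ on $(\Phi^+\setminus B)\cap H$. Applying this to $V$ and then to the successive kernels shows that $B$ is weakly separable. ∎

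## 3. Cutting polygons

A *cell* is an intersection of root half-spaces that lies in $U$, has nonempty interior, contains no line, and is cut by only finitely many walls.

A cell that no wall cuts is a chamber. Indeed, an interior point $y$ of the cell lies on no wall and belongs to some chamber. Both the cell and that chamber then equal the intersection of all root half-spaces containing $y$.

A wall that cuts a cell divides it into two cells, each cut by fewer walls. Hence every cell $K$ is a union of finitely many chambers. It is therefore the cone over a convex polygon whose sides lie on walls, and we speak of the sides and vertices of $K$.

Each side has an *inward root*, which vanishes on that side and is nonnegative on $K$. Give the side the colour of its inward root. Let $\nu(K)$ be the number of vertices of $K$ at which the colour changes.

**Lemma 1** (compare [B+2, Lemma 6.1]). *Every cell $K$ has $\nu(K)\le2$.*

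*Proof.* We induct on the number of walls that cut $K$. If there are none, $K$ is a triangle. Since $\nu(K)$ is even, it is at most $2$.

Otherwise, let the wall of $\gamma$ cut $K$ into cells $K_+$ and $K_-$. Their common side has inward root $\gamma$ in $K_+$ and $-\gamma$ in $K_-$, so it has opposite colours in the two cells. Let $x$ be an end of this side, and let $\alpha_\pm$ be the inward root of the other side of $K_\pm$ at $x$.

- Suppose $\alpha_+$ and $\alpha_-$ have the same colour. This includes the case $\alpha_+=\alpha_-$, where $x$ is not a vertex of $K$. Then $K$ has no colour change at $x$, and exactly one of $K_+,K_-$ has one.
- Suppose they have different colours, so that $K$ has a colour change at $x$. The roots $\gamma,\alpha_+,\alpha_-$ all vanish at $x$, so $\gamma=\lambda\alpha_-+\mu(-\alpha_+)$ for some scalars $\lambda,\mu$. Evaluating on the two sides of $K$ at $x$ gives $\lambda,\mu>0$. By (C), $\gamma$ has the common colour of $\alpha_-$ and $-\alpha_+$. So both $K_+$ and $K_-$ have a colour change at $x$.

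In either case, the two pieces together have one more change at $x$ than $K$ has. The common side has two ends, so
$$\nu(K)=\nu(K_+)+\nu(K_-)-2\le2.\qquad∎$$

A *crossing* is a quadruple of roots $\beta_1,\dots,\beta_4$, any three of them independent, such that $\beta_1,\beta_3$ are red, $\beta_2,\beta_4$ are blue, and
$$c_1\beta_1+c_3\beta_3=c_2\beta_2+c_4\beta_4\qquad\text{for some }c_i>0.\tag{2}$$

**Lemma 2.** *Given a crossing, there are no points $y_0,y_1,\dots,y_4\in U$ such that*
$$y_i(\beta_j)<0\ \text{ if } i=j,\qquad y_i(\beta_j)>0\ \text{ if } i\ne j\qquad(0\le i\le4,\ 1\le j\le4).\tag{3}$$

*Proof.* Suppose such points exist. Let $N$ be the set of positive roots on which some $y_i$ is negative, and put
$$M=\{y:y(\alpha)\ge0\text{ for all }\alpha\in\Phi^+\setminus N\},\qquad K=\{y\in M:y(\beta_j)\ge0\text{ for all }j\}.$$
By (F2), $N$ is finite and $M\subseteq U$. The convex cone $M$ contains $D$ and all the $y_i$. Adding a small interior point of $D$ to each $y_i$ preserves (3), so we may assume that the $y_i$ are interior points of $M$.

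The set $K$ has $y_0$ in its interior. It contains no line, because the $\beta_j$ span $V$. Only walls of roots in $N$ can cut it. So $K$ is a cell.

For $i\ge1$, the segment from $y_0$ to $y_i$ meets the wall of $\beta_i$ at an interior point of $M$ where the other three $\beta_j$ are positive. Hence $\beta_i$ is the inward root of a side of $K$.

After positive rescaling, the inward roots of $K$ are the vertices of the dual convex polygon, in the same cyclic order as the sides of $K$. By (2), the segment $\beta_1\beta_3$ crosses the segment $\beta_2\beta_4$ in that polygon. So the four corresponding sides alternate in colour around $K$. Thus $\nu(K)\ge4$, contradicting Lemma 1. ∎

## 4. Proof of the Proposition

Suppose that red roots $\alpha_1,\dots,\alpha_4$, any three of them independent, satisfy (1).

### 4.1. The isotropic cone

Let $G$ be the Gram matrix of $e_1,e_2,e_3$, and call its off-diagonal entries $-a_1,-a_2,-a_3\le0$. Then
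$$\det G=1-a_1^2-a_2^2-a_3^2-2a_1a_2a_3 .$$
The matrix $G$ has at least two positive eigenvalues. If $\det G<0$, this holds because the trace is positive. If $\det G\ge0$, then some $a_k<1$, so a principal $2\times2$ block is positive definite.

By the Perron–Frobenius theorem for the nonnegative matrix $I-G$, the least eigenvalue of $G$ has an eigenvector $(z_1,z_2,z_3)$ with all $z_i\ge0$. Define $h\in V^*$ by $h(e_i)=z_i$. Then $h\ge0$ on $\Phi^+$. The form is positive definite on $\ker h$, which is spanned by eigenvectors for the other two eigenvalues. Consequently
$$S=\{p\in V:\langle p,p\rangle=0,\ h(p)=1\}$$
is empty, a point, or an ellipse, according as the least eigenvalue is positive, zero, or negative. Every nonzero isotropic vector is a multiple of exactly one point of $S$. Moreover:

> **(L)** Every infinite set of positive roots contains a sequence that, after positive rescaling, converges to a point of $S$.

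Indeed, fix any norm on $V$. By (F3) we can choose $\gamma_n$ in the set so that $\|\gamma_n\|\to\infty$ and $\gamma_n/\|\gamma_n\|$ converges. Since $\langle\gamma_n,\gamma_n\rangle=1$, the limit is a nonzero isotropic vector. It has $h\ge0$, so it is a positive multiple of a point of $S$.

### 4.2. The case where $S$ has at most one point

Let $\delta$ be the point of $S$ or, if $S$ is empty, any vector that is not a multiple of a root. In both cases $\delta$ is not a multiple of a root. By (L) and (F2), every functional that is positive on $\delta$ lies in $U$.

Write $\delta=\sum d_ic_i\alpha_i$, and renumber so that $d_1$ and $d_3$ are the two largest of the $d_i$. By (1) we may subtract a common constant from the $d_i$, so we may assume $d_1,d_3\ge0\ge d_2,d_4$. Then
$$(\beta_1,\beta_2,\beta_3,\beta_4)=(\alpha_1,-\alpha_2,\alpha_3,-\alpha_4)$$
is a crossing, and $\delta$ is a nonnegative combination of the $\beta_j$ with at least two nonzero coefficients.

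The values of a functional on the $\beta_j$ can be prescribed freely, subject only to (2). So there is a functional $y_0$ that is positive on all four. Likewise, for each $i\ge1$ there is a functional $y_i$ that vanishes on $\beta_i$ and is positive on the other three. All five are positive on $\delta$. A small perturbation of $y_1,\dots,y_4$ now gives points of $U$ satisfying (3), contradicting Lemma 2.

### 4.3. The case where $S$ is an ellipse

The form now has signature $(2,1)$. Each reflection $s_\alpha$ fixes a vector of negative square, so it preserves each half of the isotropic cone. Thus $W$ acts on $S$ by permuting rays. For distinct $p,q\in S$ we have $p-q\in\ker h$, and so
$$\langle p,q\rangle=-\tfrac12\langle p-q,p-q\rangle<0.\tag{4}$$

Let $\overline\Psi$ be the closure of $\{t\gamma:t>0,\ \gamma\in\Psi\}$. The sets of red and blue limit points are
$$X=S\cap\overline\Psi,\qquad Y=S\cap(-\overline\Psi).$$
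They are closed. They may overlap, and they need not cover $S$.

**Step 1. No four distinct points $p_1,p_2,p_3,p_4$ of $S$, in this cyclic order, have $p_1,p_3\in X$ and $p_2,p_4\in Y$.**

Suppose such points exist. Any three of them are independent. The chords $p_1p_3$ and $p_2p_4$ cross, so the points satisfy a relation of the form (2). Also $h(p_i)>0$, and $\langle p_i,p_j\rangle<0$ for $i\ne j$.

Together these conditions are open and invariant under positive rescaling. Approximating the $p_i$ by rescaled roots therefore gives a crossing with $h(\beta_i)>0$ and $\langle\beta_i,\beta_j\rangle<0$ for $i\neq j$. In particular, the $\beta_i$ are positive roots.

Take $y_0$ in the interior of $D$, so that $y_0(\beta_j)>0$ for all $j$. Put $y_i=y_0\circ s_{\beta_i}\in U$. Then $y_i(\beta_i)=-y_0(\beta_i)<0$, while for $j\ne i$,
$$y_i(\beta_j)=y_0(\beta_j)-2\langle\beta_i,\beta_j\rangle\,y_0(\beta_i)>0 .$$
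This contradicts Lemma 2.

**Step 2. The sets $X$ and $Y$ are nonempty and different.**

If $B$ or $\Phi^+\setminus B$ were finite, (F4) would give $\Psi=\pm w\Phi^+$ for some $w$, which is incompatible with (1). So both are infinite, and $X$ and $Y$ are nonempty by (L).

Suppose $X=Y$. Then $|X|\le3$ by Step 1. Also $X=X\cup Y$ is $W$-invariant, because it is the intersection of $S$ with the closure of the union of all root rays.

- If $|X|=3$, then $X$ is a basis of $V$. An isometry that multiplies its three vectors by $t_1,t_2,t_3>0$ has $t_it_j=1$ for $i\ne j$, by (4), and so is the identity. Hence $W$ acts faithfully on three points. This is impossible, since $\Phi$ is infinite.
- If $|X|\le2$, let $P$ be the span of $X$. For every root $\alpha$ and every $v\in P$, we have $2\langle\alpha,v\rangle\alpha=v-s_\alpha v\in P$. So every root lies in $P$ or in $P^\perp$. One of these is a plane and the other is a line, so together they contain at most three of $\alpha_1,\dots,\alpha_4$. This is again impossible.

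**Step 3. The candidate separating line.**

Exchanging the colours if necessary, choose $b\in Y\setminus X$. Let $A$ be the smallest closed arc in $S\setminus\{b\}$ that contains $X$. Its ends $p,q$ lie in $X$. We allow $p=q$, in which case $A$ is a point. By Step 1, no interior point of $A$ lies in $Y$.

There is a functional $f$, unique up to a positive scalar, such that
$$A=\{x\in S:f(x)\ge0\}.\tag{5}$$
Indeed, its zero set in the plane $h=1$ must be the line $pq$, or the tangent at $p$ if $p=q$. Its sign is fixed by $f(b)<0$.

We have $f\ge0$ on $X$ and $f\le0$ on $Y$. Equivalently,
$$f(v)\ge0\quad\text{for every isotropic }v\in\overline\Psi.\tag{6}$$

**Step 4. Reflect the line.**

The $\alpha_i$ span $V$ and satisfy (1), so one of them, call it $\alpha$, has $f(\alpha)<0$. Put $g=f\circ s_\alpha$, so that
$$g(v)=f(v)-2\langle\alpha,v\rangle f(\alpha).$$
We claim that $g$ also satisfies (6). Let $v\in\overline\Psi$ be isotropic.

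- If $\langle\alpha,v\rangle\ge0$, then $g(v)\ge f(v)\ge0$.
- If $\langle\alpha,v\rangle<0$, write $v=\lim t_n\gamma_n$ with $t_n>0$ and $\gamma_n$ red. For large $n$, the root $s_\alpha\gamma_n$ is a positive combination of $\gamma_n$ and $\alpha$, so it is red by (C). Hence $s_\alpha v$ is an isotropic vector in $\overline\Psi$, and $g(v)=f(s_\alpha v)\ge0$ by (6).

Applying the claim to $p$, $q$ and $-b$ gives $g(p),g(q)\ge0\ge g(b)$. If $x$ is an interior point of $A$, then the chord $xb$ crosses the chord $pq$, on which $g\ge0$. Since $g(b)\le0$, this forces $g(x)\ge0$.

So $g\ge0$ on all of $A$, which by (5) means $s_\alpha A\subseteq A$. As $s_\alpha$ is an involution, $s_\alpha A=A$. Thus $g$ satisfies (5) too, and so $g$ is a positive multiple of $f$. But $f(\alpha)<0$ and $g(\alpha)=-f(\alpha)>0$.

This contradiction proves the Proposition, and with it the Theorem. ∎

## 5. Consequences

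As in [B+2, §9], the Theorem gives the rank three case of two conjectures of Dyer [Dy]. There the lattice property is deduced from a theorem of Labbé [La]. For completeness, here is a deduction from the corresponding fact about finite arrangements: the poset of regions of a finite central arrangement in $\mathbb R^3$ is a lattice if the base region is simplicial [BEZ].

**Corollary.** *In rank three, the biclosed sets form a complete lattice under inclusion. If $B'$ covers $B$, then $|B'\setminus B|=1$.*

*Proof.* Exhaust $\Phi^+$ by finite sets $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ containing $e_1,e_2,e_3$. Let $\mathcal L_n$ consist of the sets $\{\gamma\in\Gamma_n:y(\gamma)<0\}$, where $y\in V^*$ vanishes nowhere on $\Gamma_n$. Under inclusion this is a poset of regions with base region $D$, so it is a finite lattice.

By the Theorem and strict separation of finite sets, $B\cap\Gamma_n\in\mathcal L_n$ for every biclosed $B$. Conversely, a pointwise limit of sets $C_n\in\mathcal L_n$ is biclosed, because biclosedness is a condition on triples of roots.

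Given a family of biclosed sets $B_i$, let $J_n$ be the join of the sets $B_i\cap\Gamma_n$ in $\mathcal L_n$. The set $J_{n+1}\cap\Gamma_n\in\mathcal L_n$ is an upper bound for the same sets, so $J_n\subseteq J_{n+1}$. Hence $J=\bigcup J_n$ is biclosed and contains every $B_i$. Any biclosed upper bound $C$ satisfies $J_n\subseteq C\cap\Gamma_n$ for all $n$, so $J$ is the join. Taking complements gives meets.

Finally, let $B\subset B'$ be biclosed, and suppose $B'\setminus B$ contains distinct roots $\alpha,\beta$. For large $n$, a generic segment from the region of $B\cap\Gamma_n$ to the region of $B'\cap\Gamma_n$ crosses the walls of $\alpha$ and $\beta$ at different times. This gives a set $C_n\in\mathcal L_n$ between $B\cap\Gamma_n$ and $B'\cap\Gamma_n$ that contains exactly one of $\alpha,\beta$. A subsequence converges pointwise to a biclosed set strictly between $B$ and $B'$. ∎

**Provenance of the methods.** Counting sign changes around a polygon goes back to Cauchy's proof of his rigidity theorem. Step 4 is in the spirit of Alexandrov's reflection method and of two-point symmetrization. The study of limit directions of roots was initiated in [HLR] and, independently, by Dyer.
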